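# The $L_3(4)$ symplectic fourfold by one blow-up: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G=L_3(4)$ act symplectically on a fourfold $X$ of K3$^{[2]}$-type. We construct the terminalisation of $X/G$ by a single blow-up and determine its singularities by hand. This gives a short proof of the main theorem of Donten-Bury, Kapustka, Piroddi and Wawak, for every such $X$ and in corrected form. Four multiplicities in their statement are wrong, and the projective terminalisation has three further singular points.

## 1. Introduction

Let $X$ be a hyper-Kähler fourfold of K3$^{[2]}$-type with a faithful symplectic action of $G=L_3(4)$. Such actions exist by [HM].

Donten-Bury, Kapustka, Piroddi and Wawak [DKPW, Theorem 1.1] consider a general $X$ with invariant lattice $\langle2\rangle\oplus\left(\begin{smallmatrix}10&4\\4&10\end{smallmatrix}\right)$. They state that the $\mathbb Q$-factorial terminalisation of $X/G$ and its smooth locus are simply connected, that $b_2=4$, and that the singular points are those in the first numerical column below. Here $\mathcal Z(d)$ denotes the isolated non-quotient singularity of [BBFJLS].

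| singularity | stated in [DKPW] | $\widehat Y$ | $Y$ |
|---|---|---|---|
| $\frac17(1,2,-1,-2)$ | 9 | 3 | 3 |
| $\frac15(1,2,-1,-2)$ | 12 | 6 | 6 |
| $\frac13(1,-1,1,-1)$ | 6 | 3 | 3 |
| $\frac12(1,1,1,1)$ | 16 | 12 | 12 |
| $\mathcal Z(5)$ | 2 | 2 | 2 |
| $\mathcal Z(4)$ | 0 | 0 | 3 |

Theirs is the only treatment I know of. It finds the stabilisers by computer on an explicit double EPW sextic and uses Cox rings for several local terminalisations. Its topological assertions come from general results of [BGMM] and [Me].

A *terminalisation* is a proper crepant bimeromorphic morphism from a space with terminal singularities. A compact normal space is *$\mathbb Q$-factorial* if every reflexive sheaf of rank one has an invertible reflexive power.

**Theorem.** *Let $X$ be any fourfold of K3$^{[2]}$-type with a faithful symplectic action of $G=L_3(4)$. Let $\Sigma\subset X$ be the reduced union of the surfaces fixed by the involutions of $G$, and put*
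$$Y=(\mathrm{Bl}_\Sigma X)/G.$$

1. *$Y\to X/G$ is a $\mathbb Q$-factorial terminalisation, and it is the only terminalisation that is projective over $X/G$. The space $Y$ is an irreducible symplectic variety, with the singular points listed in the table.*
2. *Taking small resolutions of the three points $\mathcal Z(4)$ gives a $\mathbb Q$-factorial terminalisation $\widehat Y$, with the singular points listed in the table. It is not Kähler.*
3. *$Y$, $\widehat Y$ and their smooth loci are simply connected, and $b_2(Y)=b_2(\widehat Y)=4$.*

**Relation to [DKPW].** The terminalisation appears there in two senses: the projective one in Remark 1.2, and one glued from local analytic models in §5. The first is $Y$ and the second is $\widehat Y$.

In either sense, their statement is false as printed. For instance, an element of order 7 does fix nine points, but its normaliser $7{:}3$ permutes them in threes, so they give only three points of $X/G$. Apart from the four multiplicities, every assertion of [DKPW, Theorem 1.1] is proved here for $\widehat Y$, with no assumption of generality and none on the invariant lattice.

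**What is new in the proof.** One intersection formula (Lemma 2) and orbit counting replace the projective model and the computer calculations. One global blow-up replaces the Cox rings and the gluing. No result of [DKPW] is used.

## 2. Quoted facts

Write $C_n$ for the cyclic group of order $n$ and $D_{2d}$ for the dihedral group of order $2d$.

**(A) The group** [ATLAS]. The group $G$ is simple of order $20160=2^6\cdot3^2\cdot5\cdot7$. Its element orders are $1,2,3,4,5,7$. For each prime $p$, all subgroups of order $p$ are conjugate. For $p=2,3,5,7$ their normalisers are, respectively,
$$P,\qquad 3^2{:}2,\qquad D_{10},\qquad 7{:}3.$$
In $3^2{:}2$ the involutions invert $3^2$. The group $P$, of order 64, consists of the unitriangular $3\times3$ matrices over $\mathbb F_4$. In particular, $G$ has 315 involutions.

The only nontrivial irreducible character of degree at most 23 has degree 20. Its values on elements of order $2,3,4,5,7$ are $4,2,0,0,-1$.

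Write $(a,b,c)\in P$ for the matrix with superdiagonal $a,b$ and corner $c$. Squares are $(0,0,ab)$ and commutators are $(0,0,ab'+a'b)$. It follows that:

- the centre $Z=\{a=b=0\}\cong C_2^2$ contains all commutators, and each involution of $Z$ has 12 square roots;
- every involution lies in $A_1=\{b=0\}$ or $A_2=\{a=0\}$, which are both isomorphic to $C_2^4$ and meet in $Z$;
- the centraliser in $P$ of an element of $A_i\setminus Z$ is $A_i$.

**(B) Cohomology** [Be1, OG]. The manifold $X$ is simply connected, and its holomorphic forms are spanned by $1,\sigma,\sigma^2$, where $\sigma$ is the symplectic form. With complex coefficients, $H^{\rm odd}=0$, $\dim H^2=23$ and $H^4=\mathrm{Sym}^2H^2$. The Beauville–Bogomolov form $q$ satisfies $\int_X\alpha^4=3q(\alpha,\alpha)^2$.

The action of $G$ on $H^2$ is faithful [HM, §2.2]. By (A), therefore, $\dim(H^2)^G=3$, and the trace $\tau(g)$ on $H^2$ is
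$$\tau(g)=7,\ 5,\ 3,\ 3,\ 2\qquad\text{for $g$ of order }2,\ 3,\ 4,\ 5,\ 7.$$

**(C) Fixed loci of single automorphisms.** A symplectic involution of a K3 surface has 8 fixed points [Ni]. A symplectic involution $t$ of $X$ fixes a K3 surface $F_t$ and 28 isolated points [Mo, Theorem 4.1].

A symplectic automorphism of $X$ of finite order greater than 2 has finite fixed locus, unless it has order 3 and trace $-4$ on $H^2$ [HM, Theorem 4.9]. By (B), this exception does not occur in $G$.

**(D) Dihedral quotients.** Let $W$ be the two-dimensional reflection representation of $D_{2d}$, and let $V=W\oplus W$. Let $M\subset\mathbb C[V]$ be the module of *anti-invariants*, the polynomials on which every reflection acts by $-1$. Let $\widetilde{\mathcal Q}(d)$ be the blow-up of $V/D_{2d}$ along the ideal $M^2$. Equivalently, one blows up $\delta M$, for any nonzero $\delta\in M$.

- $\widetilde{\mathcal Q}(3)$ is smooth, since $\mathbb C^2\times\widetilde{\mathcal Q}(3)=\mathrm{Hilb}^3(\mathbb C^2)$ [Ha, Proposition 2.6].
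- For $d\geq4$, $\widetilde{\mathcal Q}(d)$ is normal and has exactly one singular point. That point has type $\mathcal Z(d)$ and trivial local fundamental group. The singularity $\mathcal Z(4)$ is that of the minimal nilpotent orbit closure of $\mathfrak{sl}_3$ [BBFJLS, Theorem 1.3 and Corollary 2.15]. It therefore has the small resolution $T^*\mathbb P^2$.

## 3. Intersecting the fixed surfaces

For $x\in X$, regard the stabiliser $H=G_x$ as a subgroup of $\mathrm{Sp}(V)$, where $V=T_xX$. Call an involution $t\in H$ a *reflection* if $x\in F_t$.

**Lemma 1.** *The reflections are the only nontrivial elements of $H$ with eigenvalue 1. Any other involution of $H$ equals $-1$. An involution of $H$ that commutes with a reflection $t$ is $t$, $-t$ or $-1$.*

*Proof.* The action is linearisable near $x$, so the first two claims follow from (C). The centraliser of $t$ lies in $\mathrm{SL}(V_+)\times\mathrm{SL}(V_-)$, where $V_\pm$ are the eigenplanes of $t$. The only involution in $\mathrm{SL}_2$ is $-1$. ∎

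**Lemma 2.** *For distinct involutions $s,t\in G$, the surfaces $F_s$ and $F_t$ meet transversally in*
$$\tfrac12\bigl(1+\tau(st)\bigr)$$
*points. This number is $4,3,2$ when $st$ has order $2,3,5$, respectively.*

*Proof.* Suppose the surfaces have a common nonzero tangent vector. Then $st$ has eigenvalue 1, so it is an involution and $s,t$ commute. Lemma 1 gives $st=-1$, a contradiction. So the intersection is transversal.

We find the class of $F_t$ by the usual argument for Fujiki relations. Consider the form $\int_{F_t}\alpha\beta$ on $H^2$. The $(-1)$-eigenspace of $t$ lies in its kernel, because $t$ acts trivially on $F_t$.

Let $H^+$ be the $(+1)$-eigenspace. The pair $(X,t)$, and with it $F_t$, deforms over the fixed locus of $t$ in $\mathrm{Def}(X)$. By the local Torelli theorem, the periods of these deformations fill an open subset of the irreducible quadric $\{q=0\}\subset\mathbb P(H^+)$. A holomorphic 4-form vanishes on a surface, so $\int_{F_t}\alpha^2$ vanishes on this quadric. Hence
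$$\int_{F_t}\alpha\beta=c\,q(\alpha,(1+t)\beta)$$
for a constant $c$. This constant is independent of $t$, since all involutions are conjugate.

Use $q$ to identify $H^4=\mathrm{Sym}^2H^2$ with the self-adjoint endomorphisms of $H^2$. Then (B) and the last formula read
$$\int_XA\cup B=\operatorname{tr}A\operatorname{tr}B+2\operatorname{tr}(AB),\qquad \int_{F_t}B=c\operatorname{tr}((1+t)B).$$
Since $\operatorname{tr}t=7$ and $\operatorname{tr}1=23$, these give $[F_t]=\frac c2(t-\frac15)$. Therefore
$$F_s\cdot F_t=\tfrac{c^2}2\operatorname{tr}\bigl((1+s)(t-\tfrac15)\bigr)=\tfrac{c^2}2\bigl(1+\tau(st)\bigr).$$

To find $c^2$, take $s$ and $t$ commuting. Then $s$ is a symplectic involution of $F_t$, so it fixes 8 points of $F_t$. By Lemma 1, each of them lies on exactly one of $F_s$ and $F_{st}$. Thus $8=4c^2+4c^2$, and $c^2=1$. ∎

## 4. The stabilisers

**Proposition 3.** *Every stabiliser of order 2 is generated by a reflection. The points with larger stabiliser form the following $G$-orbits.*

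| stabiliser | $C_3$ | $C_5$ | $C_7$ | $C_4$ | $K$ | $D_6$ | $D_8$ | $D_{10}$ |
|---|---|---|---|---|---|---|---|---|
| number of orbits | 3 | 6 | 3 | 3 | 1 | 3 | 3 | 2 |

*The tangent representations are as follows.*

- *$C_3$ has weights $(1,-1,1,-1)$, while $C_5$ and $C_7$ have weights $(1,2,-1,-2)$.*
- *The involution in $C_4$ is a reflection.*
- *$K$ has order 16 and contains exactly two reflections $\pm u$. It acts on each eigenplane of $u$ as the quaternion group $Q_8$.*
- *$D_{2d}$ acts as in (D).*

*Proof.* **Step 1: stabilisers containing $-1$.** Fix an involution $z$, with centraliser $P$, and write $Z=\{1,z,u,zu\}$. Let $I$ be the set of 28 isolated fixed points of $z$. Their stabilisers lie in $P$, and the $G$-orbits in question correspond to the $P$-orbits on $I$.

By Lemma 1, an involution $s\ne z$ of $P$ fixes in $I$ exactly the set $F_s\cap F_{zs}$. By Lemma 2, this set has four points.

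The set $I_0=F_u\cap F_{zu}$ is $P$-stable, so the stabiliser $H$ of any of its points has order at least 16. By Lemma 1, the only reflections in $H$ are $\pm u$. Hence $H$ acts on each eigenplane of $u$ with kernel of order 2. The image is a 2-subgroup of $\mathrm{SL}_2$ of order at least 8 and exponent at most 4, so it is $Q_8$. Thus $|H|=16$ and $I_0$ is one orbit. This is the case $K$. The elements of $H\setminus Z$ have order 4 on both planes, so their square is $-1$.

Now consider the twelve pairs $\{s,zs\}$ of noncentral involutions of $P$. Each pair fixes four points of $I$, none of them in $I_0$. By Lemma 1, each of the 24 points of $I\setminus I_0$ is fixed by at most one pair from $A_1$ and at most one from $A_2$. Since $12\cdot4=24\cdot2$, it is fixed by exactly one from each.

The stabiliser $H$ of such a point therefore contains elements $s_i\in A_i\setminus Z$ for $i=1,2$, and it satisfies $H\cap Z=\langle z\rangle$. The homomorphism
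$$H\to\langle z\rangle\times\langle z\rangle,\qquad h\mapsto([h,s_1],[h,s_2])$$
has kernel $H\cap A_1\cap A_2=\langle z\rangle$. So $|H|\le8$, and $H=\langle s_1,s_2\rangle\cong D_8$. These points form $24/8=3$ orbits.

In both cases, every square in $H$ is $\pm1$.

**Step 2: the other stabilisers.** Suppose $-1\notin H\neq1$. By Lemma 1, no two distinct involutions of $H$ commute. So a nontrivial Sylow 2-subgroup $S$ has a unique involution $t$, which is a reflection. The group $S/\langle t\rangle$ has exponent at most 2 and acts faithfully on the fixed plane of $t$. It therefore has order at most 2, and $S$ is $C_2$ or $C_4$.

Also $H$ contains no $C_3^2$, since some nontrivial element of that group would have eigenvalue 1. Thus all Sylow subgroups of $H$ are cyclic. By Burnside's theorem, the one for the largest prime is normal. By (A), $H$ is then cyclic, $D_6$, $D_{10}$ or $7{:}3$.

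The last case is impossible. The eigenvalues of an element of order 7 would be closed under squaring and inversion, so there would be six of them.

**Step 3: counting.** Six subgroups $C_4$ contain $z$. Each acts on $F_z$ through a symplectic involution, so it fixes 8 points of $F_z$. At such a point the reflection $z$ is a square, so the stabiliser is exactly $C_4$ by Steps 1 and 2. These 48 points form $48/16=3$ orbits under $P$, which give three $G$-orbits.

Let $g$ have order $p=3,5,7$. The Lefschetz formula gives
$$|X^g|=2+2\tau(g)+\tfrac12\bigl(\tau(g)^2+\tau(g^2)\bigr)=27,\ 14,\ 9.$$
The $G$-orbits with stabiliser $C_p$ or $D_{2p}$ correspond to the orbits of $N=N_G(\langle g\rangle)$ on $X^g$. A subgroup $D_{2p}$ generated by involutions $s,t$ fixes exactly $F_s\cap F_t$, which Lemma 2 counts.

- For $p=3$, we have $|N|=18$. Three subgroups $D_6$ contain $g$, and each fixes 3 points. These 9 points form 3 orbits of size 3. The other 18 points form 3 orbits of size 6.
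- For $p=5$, the group $N=D_{10}$ fixes 2 points. The other 12 points form 6 orbits of size 2.
- For $p=7$, the 9 points form 3 orbits of size 3.

**Step 4: the representations.** Let $H=D_{2d}$. Its rotation subgroup acts freely on $V\setminus0$, so $V$ is a sum of two faithful irreducible planes. Each is self-dual and has no invariant symplectic form. As $V$ is symplectic, the two planes are isomorphic. So $V$ is as in (D), up to an automorphism of $H$.

The weights of $C_3$ are forced. For $p=5,7$, the weights at a point of $X^g$ are $(1,1,-1,-1)$ or $(1,2,-1,-2)$, for a suitable generator. Let $a$ be the number of points of the first kind. As in [Ca, DKPW], we use the holomorphic Lefschetz formula
$$\sum_{x\in X^g}\det(1-g\mid T_xX)^{-1}=3,$$
which we average over the generators of $\langle g\rangle$.

Put $\kappa_k=|1-e^{2\pi ik/p}|^2$. A point of the first kind contributes the mean of $\kappa_k^{-2}$, and a point of the second kind contributes the mean of $(\kappa_k\kappa_{2k})^{-1}$. The distinct $\kappa_k$ are the roots of $T^2-5T+5$ for $p=5$, and of $T^3-7T^2+14T-7$ for $p=7$. We obtain, respectively,
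$$\tfrac3{10}a+\tfrac15(14-a)=3,\qquad \tfrac23a+\tfrac13(9-a)=3.$$
So $a=0$ for $p=7$. For $p=5$ we get $a=2$, and these are the two points fixed by $D_{10}$. ∎

## 5. The blow-up

Let $f\colon Y\to X/G$ be the natural map.

**Proposition 4.** *The space $Y$ is normal, its singular points are those listed in §1, and the fibres of $f$ have dimension at most 2.*

*Proof.* Over a neighbourhood of the image of $x$, the space $Y$ is modelled on $(\mathrm{Bl}_\Sigma V)/H$. Here $\Sigma$ now denotes the union of the fixed planes of the reflections in $H$.

Let $T=(\mathrm{Bl}_0\mathbb C^2)/{\pm1}$, the minimal resolution of $\mathbb C^2/{\pm1}$. An element of order 4 in $\mathrm{SL}_2$ acts on $T$ as an involution with exactly two fixed points, given by its eigenlines.

**$H=C_3,C_5,C_7$.** Nothing is blown up. We get the 3, 6 and 3 quotient singularities of odd order.

**$H=C_2$.** The model is $\mathbb C^2\times T$, which is smooth.

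**$H=C_4$.** A generator acts as $-1$ on one plane and with order 4 on the other. So the model is the quotient of $\mathbb C^2\times T$ by an involution with two fixed points, as in [DKPW, §5.1]. The three orbits give 6 points $\frac12(1,1,1,1)$.

**$H=K$.** The ideal of $\Sigma=V_+\cup V_-$ is the product of the ideals of the two planes. Hence $\mathrm{Bl}_\Sigma V=\mathrm{Bl}_0V_+\times\mathrm{Bl}_0V_-$, and its quotient by $Z=\{\pm1,\pm u\}$ is $T\times T$.

Each of the three involutions of $K/Z\cong C_2^2$ fixes $2\cdot2$ points of $T\times T$. These 12 points are distinct, because noncommuting elements of $Q_8$ share no eigenline. They form 6 orbits, which give 6 more points $\frac12(1,1,1,1)$.

In all these cases the bound on the fibre dimension is clear.

**$H=D_{2d}$, with $d=3,4,5$.** Choose coordinates $x=(x_1,x_2)$ and $y=(y_1,y_2)$ on $V$ in which $H$ is generated by $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(\zeta x,\zeta^{-1}y)$, where $\zeta=e^{2\pi i/d}$. Put
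$$\delta=x_1y_2-x_2y_1,\qquad \beta_j=x_1^{d-j}x_2^j-y_1^{d-j}y_2^j\quad(0\le j\le d).$$
The quadric $\{\delta=0\}\subset\mathbb P(V)$ is $\mathbb P^1\times\mathbb P^1$, parametrised by $(x,y)=(\lambda w,\mu w)$. On it, $\mathbb P(\Sigma)$ is the divisor $\lambda^d=\mu^d$, and
$$\beta_j=(\lambda^d-\mu^d)\,w_1^{d-j}w_2^j.$$
So the ideal of $\Sigma$ is $J=(\delta,\beta_0,\dots,\beta_d)$.

These generators are anti-invariant, and every anti-invariant vanishes on $\Sigma$. Thus $J$ is generated by $M$. Averaging over $H$ gives $(J^{2n})^H=M^{2n}$, and therefore
$$(\mathrm{Bl}_\Sigma V)/H=\operatorname{Proj}\bigoplus_{n\ge0}(J^{2n})^H=\widetilde{\mathcal Q}(d).$$
By (D), the orbits of type $D_6$ give no singular point. Those of type $D_8$ give three points $\mathcal Z(4)$, and those of type $D_{10}$ give two points $\mathcal Z(5)$.

It remains to bound the fibre over 0. Each $\beta_j\beta_k-\beta_{j-1}\beta_{k+1}$ vanishes on the quadric, so it equals $\delta h$ with $h$ anti-invariant of degree $2d-2>d$. Hence it lies in $\mathfrak mJ^2$, where $\mathfrak m$ is the ideal of 0. In the coordinates $[\delta:\beta_0:\dots:\beta_d]$, the fibre is thus contained in the cone over a rational normal curve, which is a surface. ∎

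## 6. Proof of the Theorem

Let $X^\circ\subset X$ be the complement of the finitely many points with stabiliser of order greater than 2. In $X^\circ$ the 315 surfaces $F_t$ are disjoint. Let $B^\circ$ be the blow-up of $X^\circ$ along them, and put $Y^\circ=B^\circ/G$.

Then $Y^\circ\to X^\circ/G$ is the minimal resolution of transversal $A_1$ singularities. So $Y^\circ$ is smooth and $\sigma$ induces a symplectic form on it. By Proposition 4, the complement of $Y^\circ$ has dimension at most 2, both in $Y$ and in $\widehat Y$.

**Crepant and terminal.** The symplectic form extends, still nondegenerate, to the smooth loci of $Y$ and $\widehat Y$. Hence both spaces are crepant over $X/G$. Their singularities are isolated and four-dimensional, so they are symplectic [Be2, (1.2)] and terminal [Na, Corollary 1].

**$\mathbb Q$-factorial.** By the bound on the fibres, the exceptional Cartier divisor of $\mathrm{Bl}_\Sigma X$ has just 315 components. The group $G$ permutes them transitively. So the exceptional locus of $f$ is one prime $\mathbb Q$-Cartier divisor $E$, and $-E$ is $f$-ample.

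Since $X/G$ is $\mathbb Q$-factorial, every reflexive sheaf of rank one on $Y$ has a reflexive power of the form $f^*L\otimes\mathcal O(kE)$, with $L$ invertible. So $Y$ is $\mathbb Q$-factorial. The same follows for $\widehat Y$ by pull-back, because $\widehat Y\to Y$ is an isomorphism in codimension one.

**Uniqueness.** Let $f'\colon Y'\to X/G$ be a projective terminalisation. Any terminalisation extracts exactly the crepant divisors. So $Y'$ and $Y$ are isomorphic in codimension one, and $f'$ has a single exceptional divisor $E'$.

Up to taking a power and twisting by a pull-back, an $f'$-ample line bundle is $\mathcal O(-mE')$. Here $m>0$, since $f'_*\mathcal O(kE')=\mathcal O$ for $k\ge0$. Hence
$$Y'=\operatorname{Proj}\bigoplus_nf'_*\mathcal O(-nmE')=\operatorname{Proj}\bigoplus_nf_*\mathcal O(-nmE)=Y.$$

**Fundamental groups.** This step and the next are standard; compare [BGMM, Me]. The manifold $B^\circ$ is simply connected. The group $G$ is generated by its involutions, and these have fixed points on $B^\circ$. A quotient of a simply connected manifold by a finite group generated by elements with fixed points is simply connected [Ar]. So $\pi_1(Y^\circ)=1$.

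By normality, $\pi_1(Y^\circ)$ surjects onto the fundamental groups of $Y$, $\widehat Y$ and their smooth loci. All of these are therefore trivial.

**Second Betti number.** The blow-up formula gives
$$H^2(Y^\circ,\mathbb Q)=\bigl(H^2(X,\mathbb Q)\oplus\mathbb Q^{315}\bigr)^G=H^2(X/G,\mathbb Q)\oplus\mathbb Q[E].$$
This space has dimension $3+1$, and all its classes extend to $Y$.

Let $Y'$ be $Y$ or $\widehat Y$. The links of its singular points have finite fundamental group, so their first rational cohomology vanishes. Hence the restriction
$$H^2(Y',\mathbb Q)\to H^2(Y'_{\rm reg},\mathbb Q)=H^2(Y^\circ,\mathbb Q)$$
is injective as well as surjective, and $b_2(Y')=4$.

**The Kähler property.** We have just seen that every degree-two class on $\widehat Y_{\rm reg}$ comes from $Y$. It therefore has degree zero on the lines in the three planes contracted by $\widehat Y\to Y$. So $\widehat Y$ is not Kähler.

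The space $Y$ is Kähler, being projective over the compact Kähler space $X/G$. It has no nontrivial quasi-étale cover, since $\pi_1(Y_{\rm reg})=1$. A holomorphic form on $Y_{\rm reg}$ pulls back to $X$ by Hartogs' theorem, so it is a polynomial in $\sigma$. Thus $Y$ is an irreducible symplectic variety. ∎

## 7. Two remarks on the correction

**A numerical check.** By Proposition 3, there are 91044 points with stabiliser of order greater than 2, and each $F_t$ contains 312 of them. The locus where $G$ acts freely thus has Euler characteristic
$$324-91044-315\,(24-312)=0.$$
This is divisible by $|G|$, as it must be. The orbit counts in [DKPW, Theorem 4.1] would give $-61632$, which is divisible by neither 5 nor 7.

**Why $\mathcal Z(4)$ survives in $Y$.** The two classes of reflections in $D_8$ are conjugate in $G$. So the two local exceptional divisors over a $D_8$-point are branches of the one divisor $E$, and no global line bundle distinguishes them. The comparison of local and global terminalisations in [BGMM, Corollary 3.11] assumes that exceptional divisors stay irreducible over small open sets. That assumption fails here.
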